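\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}{Definition}
\def\R{\mathbb{R}}
\def\D{\mathbb{D}}
\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}
\def\cG{\mathcal{G}}
\def\cB{\mathcal{B}}
\def\eps{\varepsilon}
\def\step#1{\medskip\noindent{\bf Step #1.}}

\title{Uniform Lipschitz Bounds for Planar Strongly Competing Systems with Different Diffusion Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider planar Lotka--Volterra and Gross--Pitaevskii systems with symmetric competition rates, in which each density has its own constant diffusion matrix. For any number of densities and any anisotropy, we prove an interior Lipschitz estimate that does not depend on the strength of the competition. In the absence of reaction terms, we also show that the free boundary of a segregated limit consists of regular arcs meeting at isolated junctions. No monotonicity formula is used.
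\end{abstract}

\noindent{\bf AMS Classification subjects}: 35B25, 35B65, 35J47, 35R35, 30C62.

\medskip\noindent{\bf Keywords}: Strong competition, anisotropic diffusion, penalization, comparison principle, free boundary, quasiregular mapping.

\section{Introduction}

This paper deals with elliptic systems for several densities that repel each other strongly while diffusing according to different anisotropic laws. Such systems model competing populations and mixtures of Bose--Einstein condensates. The competition term penalizes overlap, and the densities segregate as its strength tends to infinity.

\medskip\noindent Our aim is to find the best regularity, uniform in $\beta>0$, of the nonnegative solutions of
\begin{equation}\label{sys}
-L_iu_i=f_i-\beta u_i\sum_{j\ne i}b_{ij}u_j^p\quad\text{in }D\subset\R^2,\qquad i=1,\dots,k,
\end{equation}
where $L_i=\mathrm{div}(A_i\nabla\,\cdot\,)$, $b_{ij}=b_{ji}>0$ and $|f_i|\le\Lambda u_i$. The case $p=1$ is the Lotka--Volterra model and $p=2$ is the Gross--Pitaevskii model.

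\medskip\noindent For $L_1=\dots=L_k=\Delta$ the problem is well understood in every dimension. Uniform H\"older bounds are due to Conti, Terracini and Verzini (2005) (\cite{CTV}) and Noris {\it et al.} (2010) (\cite{NTTV}), and uniform Lipschitz bounds to Soave and Zilio (2015) (\cite{SZ}). Extensions are given by Dias and Tavares (2023) (\cite{DT}) and Zhang (2025) (\cite{Zh}). The limiting free boundary is described in \cite{CKL,CL,CTV2,TT}.

The study of (\ref{sys}) with different matrices was begun by Soave and Terracini (2023) (\cite{ST}). They obtain uniform $C^{0,\alpha}$ bounds for $\alpha$ below a threshold that depends on the matrices and is strictly less than one, also in the plane. They raise the problem of the regularity of the limit and of its free boundary. They treat it only for two Lotka--Volterra species, where partial regularity follows from Andersson and Mikayelyan (2013) (\cite{AM}). For a planar free boundary problem with two phases, Caffarelli, De Silva and Savin (2018) (\cite{CDS}) prove Lipschitz continuity and classify the entire solutions. We use their theorem, which covers neither finite $\beta$ nor three or more phases. It is tied to the Bellman equation, whose solutions need not have Lipschitz Hessians in higher dimensions; see Fern\'andez-Real (2026) (\cite{FR}).

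\medskip\noindent Our main result, Theorem \ref{main}, states that every nonnegative solution of (\ref{sys}) in the unit disc satisfies
$$
\sup_{B_{1/2}}|\nabla u|\le C(1+\sqrt\Lambda)\sup_{B_1}|u|,
$$
with $C$ independent of $\beta$. This regularity is optimal, since the gradient of a limit jumps across the free boundary. Theorem \ref{main2} describes that free boundary when there is no reaction term.

\medskip\noindent The isotropic proofs rest on the monotonicity formulas of Almgren and of Alt, Caffarelli and Friedman. The first is not available here, and the anisotropic version of the second loses the sharp exponent (see \cite{ST}). We therefore compare $u$ with bent one-dimensional profiles. This gives an improvement of flatness at finite $\beta$ and reduces the estimate to a Liouville theorem for segregated states. To prove the latter, we glue the nodal domains into a compact surface and use a quasiregular substitute for the Hopf differential.

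Several tools are adapted from earlier work. The linearization follows De Silva (2011) (\cite{DS}), and the final alternative between decay and flatness is in the spirit of De Silva and Savin (2019) (\cite{DSS}). For the Laplacian, one-dimensional profiles were studied in \cite{BLWZ}, flat solutions at finite $\beta$ by Wang (\cite{W}), and growth lemmas were applied to competition in \cite{CKL}.

\medskip\noindent The paper is organized as follows. Section 2 contains the assumptions and definitions. Section 3 treats the limit $\beta\to\infty$, and Section 4 the comparison result. Flat solutions are studied in Section 5 and entire segregated states in Section 6. The main theorems are proved in Section 7. The results quoted from the literature are stated in the Appendix. We do not know whether the estimate remains true for $k\ge3$ and nonsymmetric rates $b_{ij}$.

\section{Preliminaries and notation}

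Fix $k\ge2$ and $p\in\{1,2\}$. We always assume the following.
\begin{enumerate}
\item[{\bf(H1)}] The matrices $A_i$ are constant, symmetric and positive definite.
\item[{\bf(H2)}] The rates are constant and satisfy $b_{ij}=b_{ji}>0$ for $i\ne j$.
\item[{\bf(H3)}] The functions $f_i$ are measurable and $|f_i|\le\Lambda u_i$.
\end{enumerate}
For $k=2$ the symmetry in (H2) is no restriction, since $u_1$ can be multiplied by a constant. The letters $c,C$ denote positive constants that do not depend on $\beta$. A constant is {\it universal} if it depends only on $k$, $p$, the $b_{ij}$ and the eigenvalues of the $A_i$. We write $|u|=\sum_i|u_i|$, $\|u\|_E=\sup_E|u|$ and
$$
a_i(\xi)=A_i\xi\cdot\xi,\qquad \Psi_i(\xi)=|\xi|\,a_i(\xi/|\xi|)^{1/p},\qquad M(x_0,r)=r^{-1}\|u\|_{B_r(x_0)}.
$$

\begin{defn}
(i) $\cP(D;\beta,\Lambda)$ is the set of continuous maps $u:D\to[0,\infty)^k$ that solve (\ref{sys}) in the sense of distributions, for some $f_i$ satisfying (H3).

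(ii) A map $u$ is a segregated state, written $u\in\cS(D)$, if on each $D'\Subset D$ it is a uniform limit of maps $u^n\in\cP(D';\beta_n,\Lambda_n)$ with $\beta_n\to\infty$ and $\Lambda_n\to0$. We then set $Z=\{u=0\}$. The components of the sets $\{u_i>0\}$ are called nodal domains.
\end{defn}

\begin{defn}
A two-plane solution with slope $m>0$ and unit normal $\nu$ is a map $P$ whose only nonzero components are
$$
P_i=\frac{m}{\Psi_i(\nu)}(x\cdot\nu-s)^+,\qquad P_j=\frac{m}{\Psi_j(\nu)}(x\cdot\nu-s)^-,
$$
for some $i\neq j$ and $s\in\R$. Its interface is the line $\{x\cdot\nu=s\}$.
\end{defn}

\noindent A {\it rescaling} of $u$ at $x_0$ is a map $u(x_0+r\,\cdot)/K$ with $r,K>0$. It changes $(\beta,\Lambda)$ into $(\beta r^2K^p,\Lambda r^2)$, and so it preserves segregated states.

Elements of $\cP$ are $C^1$. If a smooth $\varphi$ touches $u_i$ from below at an interior point, then $L_i\varphi\le\beta u_i\sum_{j\ne i}b_{ij}u_j^p+\Lambda u_i$ there. If it touches from above, the reverse inequality holds with $-\Lambda$ in place of $\Lambda$. Finally, an exponential barrier shows that, in one or two variables,
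\begin{equation}\label{decay}
0\le\varphi\le K\ \text{ and }\ L_i\varphi\ge\lambda\varphi\ \text{ in }B_\rho(x)\quad\Longrightarrow\quad\varphi(x)\le CKe^{-c\rho\sqrt\lambda}.
\end{equation}

\section{The penalized system and its limits}

We first show that two components hardly overlap.

\begin{lem}\label{overlap}
There is a universal $\gamma\in(0,1)$ with the following property. Let $E\subset D$ be compact, $u\in\cP(D;\beta,1)$ and $|u|\le K$. If $\beta$ is large, depending on $E,D,K$, then for $x\in E$ and $j\ne i$,
$$
u_i(x)\ge\beta^{-\gamma}\quad\Longrightarrow\quad u_j(x)\le\beta^{-2}.
$$
\end{lem}

\begin{proof}
All discs are centred at $x$. Put $H=\beta^{-\gamma}$, $N=\lfloor\frac18\log_4\beta\rfloor$ and $r_n=4^{-n}\beta^{-1/8}$ for $0\le n<N$, so that $r_n\ge\beta^{-1/4}$. Given $\vartheta>0$, call $r=r_n$ good if $\{u_i<H/2\}$ fills at most a fraction $\vartheta$ of $B_{r/2}$, and bad otherwise.

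Testing the equation of $u_j$ with a cutoff function gives
$$
\beta H^p\int_{B_{r/2}\cap\{u_i\ge H/2\}}u_j\le C\sup_{B_r}u_j.
$$
For a good radius, the local maximum principle therefore yields
$$
\sup_{B_{r/4}}u_j\le C\Big(\vartheta+\frac1{\beta H^pr^2}\Big)\sup_{B_r}u_j\le4^{-48}\sup_{B_r}u_j,
$$
if $\vartheta$ is small and universal, $\gamma\le1/8$ and $\beta$ is large.

For a bad radius, let $v=(u_i-H/2)^+$, which satisfies $L_iv\ge-K$. The weak Harnack inequality gives a universal $\mu>0$ such that
$$
\sup_{B_{r/4}}v\le(1-\mu)\sup_{B_r}v+CKr^2.
$$
If at least half of the radii were bad, we would get $H/2\le(1-\mu)^{N/2}K+CK\beta^{-1/4}$. This is false for $\gamma$ small and $\beta$ large. Hence at least half are good, and $u_j(x)\le4^{-24N}K\le\beta^{-2}$.
\end{proof}

\begin{prop}\label{compact}
Let $u^n\in\cP(D;\beta_n,\Lambda_n)$ be locally uniformly bounded, with $\beta_n\to\infty$ and $\Lambda_n\to0$. Then a subsequence converges locally uniformly, and its limit $u$ satisfies
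$$
u_iu_j=0\ \ (i\ne j),\qquad L_iu_i\ge0\ \text{ in }D,\qquad L_iu_i=0\ \text{ in }\{u_i>0\}.
$$
The convergence is locally $C^1$ outside $Z$. Moreover, $\cS(D)$ is closed under locally uniform convergence, and its locally bounded subsets are relatively compact.
\end{prop}

\begin{proof}
We may assume $\overline B_1\subset D$ and argue in $B_{1/2}$. Fix $i$, and let $E_n$ be the set of points of $B_{3/4}$ at which $u_j^n>2\beta_n^{-2}$ for some $j\ne i$. Let $y\in E_n$, with such an index $j$, and put $\chi=2-|x|^2$.

For large $n$ we have $L_j\chi<-\Lambda_n\chi$, so $u_j^n/\chi$ has no positive local maximum in $B_1$. Thus $y$ is joined to $\partial B_{1/8}(y)$ by a curve on which $u_j^n>\beta_n^{-2}$. By Lemma \ref{overlap}, $u_i^n<\beta_n^{-\gamma}$ on this curve. Beurling's estimate (Appendix A2), applied to the $L_i$-subharmonic function $u_i^n+C\Lambda_n|x|^2$, gives
$$
u_i^n\le C\,\mathrm{dist}(\cdot,E_n)^{1/2}+o(1)\quad\text{in }B_{3/4}.
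$$
On $B_{3/4}\setminus E_n$ we have $|L_iu_i^n|\le C(\Lambda_n+\beta_n^{-1})$. Hence $|\nabla u_i^n|\le C/\rho$ at the points of $B_{1/2}$ whose distance to $E_n$ is at least $\rho\in(0,1/4)$. These two bounds give equicontinuity.

Lemma \ref{overlap} gives $u_iu_j=0$. It also shows that $L_ju_j^n\to0$, for every $j$, uniformly near each point where $u\ne0$. The other properties of $u$ follow. The last assertion is obtained by a diagonal argument.
\end{proof}

\section{A comparison result}

Our barriers are built from the following profiles. In this section constants may also depend on a parameter $\kappa\ge1$.

\begin{lem}\label{profile}
Fix $i$. Let $a_1',\dots,a_k',\alpha_i'\in[1/\kappa,\kappa]$, and let $\alpha_j'>0$, $j\ne i$, satisfy
\begin{equation}\label{balance}
a_i'(\alpha_i')^p=\sum_{j\ne i}a_j'(\alpha_j')^p.
\end{equation}
Set $\overline U_i(t)=\alpha_i't^+$ and $\overline U_j(t)=\alpha_j't^-$ for $j\neq i$. For large $\beta$, the system
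$$
a_i'U_i''=\beta U_i\sum_{j\ne i}b_{ij}U_j^p,\qquad a_j'U_j''=\beta b_{ij}U_jU_i^p\quad(j\ne i),\qquad U(\pm1)=\overline U(\pm1),
$$
has a nonnegative solution on $[-1,1]$ with $|U-\overline U|\le C\beta^{-1/16}$. Its components are convex, and $U_i\le2U_i'$, $U_j\le-2U_j'$ for $j\ne i$.
\end{lem}

\begin{proof}
For $p=1$ a solution is given by Schauder's theorem: given $0\le U_i\le\alpha_i'$, solve the linear problems for the $U_j$, and then the one for $U_i$. For $p=2$ take a nonnegative minimizer of
$$
J(U)=\int_{-1}^1\Big(\sum_{j=1}^ka_j'(U_j')^2+\beta U_i^2\sum_{j\ne i}b_{ij}U_j^2\Big)dt.
$$
The components are convex and each vanishes at one endpoint, which gives the last assertion.

The increasing function $U_i$ and the decreasing function $V=\sum_{j\ne i}U_j$ take a common value $h$ at some $t_0$. We have $U_i''\ge c\beta h^pU_i$ on $[-1,t_0]$ and $V''\ge c\beta h^pV$ on $[t_0,1]$. Multiplying by the derivatives and integrating, we see that $U_i'(t_0)^2$ and $V'(t_0)^2$ are both at least $c\beta h^{p+2}$. By convexity, $U_i'(t_0)\le C/(1-t_0)$ and $|V'(t_0)|\le C/(1+t_0)$. Hence $h\le C\beta^{-1/4}$.

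Let $p=1$. Then $a_i'U_i-\sum_{j\ne i}a_j'U_j$ is affine, and it equals $a_i'\alpha_i't$ by (\ref{balance}). Since $\min(U_i,V)\le h$, both $U_i-\overline U_i$ and $\sum_{j\ne i}a_j'(U_j-\overline U_j)$ are $O(h)$. In particular $U_j(0)\le Ch$, so $U_j\le\overline U_j+Ch$ by convexity. Thus $|U-\overline U|\le Ch$.

Let $p=2$ and $e=a_i'(\alpha_i')^2$. By the Cauchy--Schwarz inequality,
$$
2e=J(\overline U)\ge J(U)\ge(e-Ch)\Big(\frac1{1-t_0}+\frac1{1+t_0}\Big).
$$
Hence $t_0^2\le Ch$, and $|U(0)|\le C\sqrt h$ by convexity. It follows that
$$
\sum_{j=1}^ka_j'\int_{-1}^1(U_j'-\overline U_j')^2\,dt\le4e-2\sum_{j=1}^ka_j'\alpha_j'\big(\alpha_j'-U_j(0)\big)\le C\sqrt h,
$$
so that $|U-\overline U|\le Ch^{1/4}$.
\end{proof}

The next result says that a component with excess flux pushes the others back.

\begin{prop}\label{push}
There are $c,\delta_0>0$ such that the following holds. Let $0<\delta\le\delta_0$, $\beta\ge\delta^{-50}$ and $u\in\cP(B_1;\beta,\delta^2)$. Let $|\nu|=1$, $\alpha_i\in[1/\kappa,\kappa]$ and $\alpha_j\ge0$, $j\ne i$, satisfy
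\begin{equation}\label{excess}
\sum_{j\ne i}a_j(\nu)\alpha_j^p\le(1-\delta)a_i(\nu)\alpha_i^p.
\end{equation}
Assume that, in $B_1$,
$$
u_i\ge\alpha_i(x\cdot\nu)^+-\delta^3,\qquad u_j\le\alpha_j(x\cdot\nu)^-+\delta^3\quad(j\ne i).
$$
Then $u_i(0)\ge c\delta$.
\end{prop}

\begin{proof}
We take $\nu=e_2$ and work in $\overline B_{1/2}$. Throughout, $\delta_0$ is as small as needed.

\step1 {\it The barriers.} Let $\sigma=c_1\delta$ and
$$
g=g_t(x)=x_2+\sigma(Kx_2^2-|x|^2+t),\qquad|t|\le1/8.
$$
We fix universal $K$ and $C_1$ so that, for all $l$,
$$
L_lg\ge\sigma,\qquad|a_l(\nabla g)/a_l(e_2)-1|\le C_1\sigma.
$$
Put $a_i'=(1-C_1\sigma)a_i(e_2)$, $a_j'=(1+C_1\sigma)a_j(e_2)$ for $j\ne i$, and $\alpha_i'=\alpha_i/(1+K\sigma)$. If $c_1$ is small, (\ref{excess}) allows us to choose $\alpha_j'\ge\alpha_j/(1-K\sigma)+\sigma$ satisfying (\ref{balance}). Lemma \ref{profile}, with a larger $\kappa$, gives a profile with $|U-\overline U|\le\delta^3$. With $\tau=\beta^{-2}$ and $\chi=2-|x|^2$, set
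$$
\underline u_i=U_i(g)-\tau\chi,\qquad\overline u_j=U_j(g)+\tau\chi\quad(j\ne i).
$$
We have $\sum_{j\ne i}U_j\ge c\sigma$ on $[-1,-\sigma/32]$, and $u_i\ge c\sigma$ where $x_2\ge\sigma/64$. So (\ref{decay}) gives
\begin{equation}\label{tails}
U_i<\tau\ \text{ on }[-1,-\sigma/16],\qquad u_j<\tau\ \text{ on }\overline B_{1/2}\cap\{x_2\ge\sigma/32\}.
\end{equation}

\step2 {\it Initial and boundary ordering.} Suppose that $t=-1/8$ or $|x|=1/2$. Then $g\le x_2+K\sigma|x_2|-\sigma/8$. We claim that
\begin{equation}\label{order}
\underline u_i<u_i,\qquad u_j<\overline u_j\quad(j\ne i).
\end{equation}
If $g\le-\sigma/16$, then $\underline u_i<0$ by (\ref{tails}). Otherwise $x_2>0$ and $g^+\le(1+K\sigma)x_2-\sigma/16$, so that
$$
\underline u_i\le\alpha_ix_2-c\sigma+\delta^3<u_i.
$$
If $x_2\ge\sigma/32$, then $u_j<\overline u_j$ by (\ref{tails}). Otherwise $g^-\ge(1-K\sigma)x_2^-+\sigma/16$, so that
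$$
\overline u_j\ge\alpha_jx_2^-+\sigma^2/16-\delta^3>u_j.
$$

\step3 {\it Sliding.} Evaluate $U$ at $g$. Lemma \ref{profile} and the choice of the $a_l'$ give
\begin{align}
L_i\underline u_i&\ge\beta U_i\sum_{j\ne i}b_{ij}U_j^p+\frac\sigma2U_i+2\tau\,\mathrm{Tr}A_i,\label{sub}\\
L_j\overline u_j&\le\beta b_{ij}U_jU_i^p-\frac\sigma2U_j-2\tau\,\mathrm{Tr}A_j.\label{super}
\end{align}
Suppose that (\ref{order}) fails somewhere for a first $t\le1/8$. Then all the non-strict inequalities hold, and one is an equality at an interior point. If $u_i=\underline u_i$ there, then
$$
L_i\underline u_i\le\beta U_i\sum_{j\ne i}b_{ij}U_j^p+(C\beta\tau+\delta^2)U_i,
$$
which contradicts (\ref{sub}). If $u_j=\overline u_j$ there, then $u_i^p\ge U_i^p-C\tau$ and (H2) give
$$
L_j\overline u_j\ge\beta b_{ij}U_jU_i^p-(C\beta\tau+\delta^2)U_j-2\delta^2\tau,
$$
which contradicts (\ref{super}). Thus (\ref{order}) holds everywhere for $t=1/8$, and $u_i(0)\ge U_i(\sigma/8)-2\tau\ge c\delta$.
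\end{proof}

\begin{cor}\label{fbc}
Let $u\in\cS(D)$.

(i) Suppose that $u(0)=0$, $|\nu|=1$, $\alpha_i>0$, $\alpha_j\ge0$, and
$$
u_i\ge\alpha_i(x\cdot\nu)^++o(|x|),\qquad u_j\le\alpha_j(x\cdot\nu)^-+o(|x|)\quad(j\ne i).
$$
Then $a_i(\nu)\alpha_i^p\le\sum_{j\ne i}a_j(\nu)\alpha_j^p$.

(ii) If $D$ is connected and exactly one component of $u$ is not identically zero, then that component is positive in $D$.
\end{cor}

\begin{proof}
If (i) fails, then (\ref{excess}) holds for some small $\delta$. For small $r$, Proposition \ref{push} applies to the maps approximating $u(r\,\cdot)/r$, and gives $u_i(0)>0$, a contradiction.

If (ii) fails for $u_i$, some disc in $\{u_i>0\}$ touches $Z$. By Hopf's lemma, the hypotheses of (i) hold at the contact point with all $\alpha_j=0$, $j\ne i$. This is impossible.
\end{proof}

\section{Flat solutions}

We begin with the linearized problem. Let $\Pi=\{x_2=0\}$ and $\theta\in\R$.

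\begin{lem}\label{linear}
Let $w_*\le w^*$ be bounded in $B_{1/4}$, with $w_*$ lower and $w^*$ upper semicontinuous. Suppose that they coincide off $\Pi$ with a function $w$ which is $L_1$-harmonic above $\Pi$ and $L_2$-harmonic below. Suppose also that, whenever $\varphi$ is smooth and $\varphi+\lambda x_2^+$ touches $w_*$ from below (resp. $w^*$ from above) at a point of $\Pi$, we have there
\begin{equation}\label{trans}
\lambda+\theta\,\partial_1\varphi\le0\qquad(\text{resp. }\ge0).
\end{equation}
Then $w_*=w^*=:w$, and there are an affine $\ell$ and $\lambda=-\theta\,\partial_1\ell$ such that
$$
|w-\ell-\lambda x_2^+|\le C|x|^2,\qquad|\ell(0)|+|\nabla\ell|\le C.
$$
Here $C$ depends only on the ellipticity constants and on bounds for $|\theta|$, $|w_*|$, $|w^*|$.
\end{lem}

\begin{proof}
Let $\psi$ be continuous and equal to smooth functions $\psi_+$ above $\Pi$ and $\psi_-$ below. On $\Pi$ put $\cB\psi=\partial_2\psi_+-\partial_2\psi_-+\theta\,\partial_1\psi$. Comparing $\psi$ with $\psi_-+\lambda x_2^+$, we see that (\ref{trans}) extends to such test functions, with $\cB\psi$ on the left.

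Put $y=(x_1-\theta x_2^+,x_2)$. On the ring $\{1/2\le|y-e_2|\le3\}$ consider
$$
\psi=e^{-K|y-e_2|^2}-e^{-4K}+\sigma|x_2|.
$$
Take $K$ large and then $\sigma>0$ small. Then $L_1\psi>0$ above $\Pi$, $L_2\psi>0$ below, and $\cB\psi=2\sigma$. Also $\psi\le1$, $\psi(0)>0$, and $\psi<0$ on the outer boundary.

Suppose that $d=w^*(x_0)-w_*(x_0)>0$ for some $x_0\in\Pi$, and carry the ring by $x\mapsto x_0+rx$. By symmetry we may assume that $w\ge w_*(x_0)+d/2$ at the centre of the hole, for a sequence $r\to0$. Let $m_r=\inf_{B_{Cr}(x_0)}w_*$. Harnack's inequality gives $w-m_r\ge cd$ on the hole. Comparison with $\psi$ then gives $w_*(x_0)-m_r\ge cd\,\psi(0)$. This contradicts lower semicontinuity, so $w_*=w^*$.

Choose $T_\pm x=(x_1+s_\pm x_2,\pm c_\pm x_2)$, $c_\pm>0$, so that $W_\pm=w\circ T_\pm$ are harmonic in an upper half-disc. Their difference $E=W_+-W_-$ vanishes on $\Pi$, so it is smooth up to $\Pi$. The transmission condition becomes
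$$
\Big(\frac1{c_+}+\frac1{c_-}\Big)\partial_2W_++\Big(\theta-\frac{s_+}{c_+}-\frac{s_-}{c_-}\Big)\partial_1W_+=\frac{\partial_2E}{c_-}\quad\text{on }\Pi,
$$
in the viscosity sense. By Appendix A1(b), $W_\pm$ have bounded $C^2$ norms near $0$. Taylor's formula concludes the proof.
\end{proof}

\begin{prop}\label{improve}
There are universal $\eta\in(0,1/10)$ and $\eps_0,N,C>0$ such that the following holds. Let $\eps\le\eps_0$, $\beta\ge\eps^{-N}$ and $u\in\cP(B_1;\beta,\eps^2)$. Let $P$ be a two-plane solution with slope in $[1/2,2]$ whose interface meets $\overline B_\eta$. If $\|u-P\|_{B_1}\le\eps$, there is a two-plane solution $P'$ with
$$
\|u-P'\|_{B_\eta}\le\eta^{7/4}\eps.
$$
It has the same nonzero components as $P$, and its slope and normal differ from those of $P$ by at most $C\eps$.
\end{prop}

\begin{proof}
Take $N=\max(16/\gamma,63)$; the values of $\eta$ and $C$ are fixed in Step 3. Consider a sequence of counterexamples with $\eps\to0$, and omit its index. After a rigid motion we have $P_1=\alpha_1x_2^+$, $P_2=\alpha_2x_2^-$ and $\|u-P\|_{B_{1/2}}\le\eps$. It suffices to obtain the conclusion on $B_{2\eta}$. We may assume that the rotated matrices and the slopes converge.

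\step1 {\it Reduction to a scalar function.} By Lemma \ref{overlap}, at a point of $B_{1/3}$ where one component is at least $\eps^{16}$, all the others are at most $\beta^{-2}$. Hence $v=u_1/\alpha_1-u_2/\alpha_2$ satisfies
\begin{equation}\label{parts}
|u_1/\alpha_1-v^+|+|u_2/\alpha_2-v^-|\le C\eps^{16}.
\end{equation}
For $j\ge3$ we have $u_j\le\eps$, and $u_j\le\beta^{-2}$ outside the strip $\{|x_2|\le C\eps\}$. On passing to a smaller disc, the local maximum principle thus multiplies $\sup u_j$ by $C\eps$, up to an error $C\beta^{-2}$. Seven such steps give
\begin{equation}\label{others}
u_j\le C\eps^8\quad\text{in }B_{1/4},\qquad j\ge3.
\end{equation}
The functions $(v-x_2)/\eps$ are bounded. On compact sets above $\Pi$ we have $L_1u_1=O(\eps^2)$, and on those below, $L_2u_2=O(\eps^2)$. So a subsequence converges off $\Pi$ to a function $w$ as in Lemma \ref{linear}. Let $w_*$ and $w^*$ be the half-relaxed limits of this subsequence.

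\step2 {\it The transmission condition.} Let $\theta$ be the limit of $\partial_1\log(\Psi_1/\Psi_2)(e_2)$. We prove (\ref{trans}) for $w_*$. The proof for $w^*$ exchanges the two components.

Suppose that $\varphi+\lambda x_2^+$ touches $w_*$ from below at $x_0\in\Pi$ and that $\lambda+\theta\,\partial_1\varphi(x_0)>0$. Add $-\sigma|x_2|+Kx_2^2-|x-x_0|^2$ to the test function, with $\sigma$ small and $K$ large. We may then assume that the contact is strict and that $L_1\varphi,L_2\varphi\ge1$ on a small closed disc around $x_0$. Put
$$
z=x_2+\eps(\varphi+t),\qquad\Phi=(1+\eps\lambda)z^+-z^-,
$$
where $t$ is the largest number for which $\Phi\le v$ on that disc. The numbers $t$ are bounded. Along a subsequence, there are contact points $\bar x\to x_0$. We distinguish three cases.

If $z(\bar x)\ge\eps^7$, then $u_1\ge c\eps^7$ on $B_{\eps^7/4}(\bar x)$, and so $L_1u_1\le C\eps^2$ there. The function $q=u_1/\alpha_1-\Phi$ satisfies $q\ge0$ and $L_1q\le-\eps/2$ on this disc. Hence $q(\bar x)\ge c\eps^{15}$, which contradicts (\ref{parts}).

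If $z(\bar x)\le-\eps^7$, take $q=-u_2/\alpha_2-\Phi$ on the same disc. Now $q\ge-C\eps^{16}$ by (\ref{parts}), and $L_2q\le-\eps/2$. Hence $q(\bar x)>0$, whereas $q(\bar x)=-u_1(\bar x)/\alpha_1\le0$.

If $|z(\bar x)|<\eps^7$, put $\hat u(x)=\eps^{-3}u(\bar x+\eps^3x)$ and $\xi=e_2+\eps\nabla\varphi(\bar x)$. By (\ref{parts}) and (\ref{others}), we have $\hat u_1(0)\le C\eps^4$ and, in $B_1$,
$$
\hat u_1\ge\alpha_1(1+\eps\lambda)(\xi\cdot x)^+-C\eps^4,\qquad\hat u_2\le\alpha_2(\xi\cdot x)^-+C\eps^4,\qquad\hat u_j\le C\eps^5\ \ (j\ge3).
$$
Since $\Psi_1/\Psi_2$ is homogeneous of degree zero,
$$
\frac{\alpha_1(1+\eps\lambda)\Psi_1(\xi)}{\alpha_2\Psi_2(\xi)}=1+\eps\big(\lambda+\theta\,\partial_1\varphi(x_0)\big)+o(\eps).
$$
The competition parameter of $\hat u$ is at least $\eps^{12-N}\ge\eps^{-51}$. So Proposition \ref{push} applies with $\delta=c\eps$, and gives $\hat u_1(0)\ge c'\eps$. This is again a contradiction.

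\step3 {\it Conclusion.} By Lemma \ref{linear}, $(v-x_2)/\eps\to w$ locally uniformly. Take $\ell$ and $\lambda$ from that lemma, put $z=x_2+\eps\ell$, and define a two-plane solution by
$$
P_2'=\alpha_2z^-,\qquad P_1'=\alpha_2\frac{\Psi_2(\nabla z)}{\Psi_1(\nabla z)}z^+=\alpha_1\big(1+\eps\lambda+o(\eps)\big)z^+.
$$
Its slope and normal are within $C\eps$ of those of $P$. By (\ref{parts}) and (\ref{others}),
$$
\|u-P'\|_{B_{2\eta}}\le\big(C\eta^2+o(1)\big)\eps,
$$
with $C$ universal. We reach a contradiction by choosing $\eta$ with $C\eta^2<\eta^{7/4}$.
\end{proof}

\begin{prop}\label{flat}
There are universal $\bar\eps,C>0$ such that the following holds. Let $P$ be a two-plane solution with slope $1$ and $P(0)=0$, and let $\|u-P\|_{B_1}\le\bar\eps$.

(i) If $u\in\cP(B_1;\beta,\bar\eps)$ and $\beta\ge1/\bar\eps$, then $|\nabla u(0)|\le C$.

(ii) If $u\in\cS(B_1)$, then in $B_{1/4}$ the set $Z$ is a $C^{1,3/4}$ graph separating two components $u_i$ and $u_j$. These are $C^1$ up to the graph, and on it
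\begin{equation}\label{law}
\Psi_i(\nabla u_i)=\Psi_j(\nabla u_j)>0.
\end{equation}
Moreover, $|D^2u|\le C\,\mathrm{dist}(\cdot,Z)^{-1/4}$ in $B_{1/4}\setminus Z$.
\end{prop}

\begin{proof}
(i) Fix a small universal $\eps_*$, and take $\bar\eps$ much smaller. Put
$$
u^{(n)}=\eta^{-n}u(\eta^n\cdot),\qquad\beta_n=\beta\eta^{(2+p)n},\qquad e_n=\max\big(\eta^{3n/4}\sqrt{\bar\eps},\ \beta_n^{-1/N}\big).
$$
Proposition \ref{improve} gives, by induction, two-plane solutions $P^{(n)}$ with $\|u^{(n)}-P^{(n)}\|_{B_1}\le e_n$. We continue as long as $e_n\le\eps_*$ and the interface of $P^{(n)}$ meets $\overline B_\eta$. The sum of the $e_n$ over these steps is at most $C\eps_*$, so the slopes stay in $[1/2,2]$.

Since $\beta_n\to0$, the induction stops at some $n$, and then $\|u^{(n)}\|_{B_1}\le C$. If $e_n>\eps_*$, then $\beta_n\le\eps_*^{-N}$. Otherwise one component of $u^{(n)}$ is at least $c\eta$ on $B_{\eta/2}$, and the others are at most $\beta_n^{-2}$ there by Lemma \ref{overlap}. In both cases $|L_ju_j^{(n)}|\le C$ on $B_{\eta/2}$ for all $j$. Hence $|\nabla u(0)|=|\nabla u^{(n)}(0)|\le C$.

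(ii) By approximation, Proposition \ref{improve} holds for segregated states. Run the induction in $B_{1/2}(y)$, for $y\in Z\cap B_{1/2}$, with $e_n=2\bar\eps\eta^{3n/4}$. It never stops, because $u(y)=0$ keeps the rescaled interface within $Ce_n$ of the centre. We obtain a two-plane solution $P^y$, with slope and normal close to those of $P$, such that
$$
|u(x)-P^y(x)|\le C\bar\eps\,|x-y|^{7/4}.
$$
Thus each zero is the vertex of two opposite cones around the normal of $P$, with $u_i>0$ in one and $u_j>0$ in the other. So $Z$ is a graph separating these two components. Comparing the expansions at two zeros shows that the slope and normal of $P^y$ are $C^{3/4}$ in $y$. The remaining assertions follow from interior estimates for $u-P^y$, with $y$ a nearest zero.
\end{proof}

\begin{defn}
A zero $x_0$ of $u\in\cS(D)$ is regular if some rescaling of $u$ at $x_0$ satisfies the hypotheses of Proposition \ref{flat}(ii). We denote by $\Gamma$ the set of regular zeros, which is open in $Z$. The points of $\Sigma=Z\setminus\Gamma$ are called singular.
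\end{defn}

\section{Entire segregated states}

Let $\cG$ be the set of nonzero $U\in\cS(\R^2)$ such that $U(0)=0$ and $|U(x)|\le C(1+|x|)$ for some $C$. We shall prove that $\cG$ contains only two-plane solutions.

\begin{lem}\label{blow}
Let $u\in\cS(D)$ and $x_0\in Z$.

(i) If $\liminf_{r\to0}M(x_0,r)>0$, then some rescalings of $u$ at $x_0$, with radii tending to $0$, converge to an element of $\cG$. We call it a blow-up.

(ii) If $x_0$ lies on the boundary of a disc contained in $\{u_i>0\}$, then $x_0$ is regular.
\end{lem}

\begin{proof}
(i) Write $M(r)=M(x_0,r)$ and fix a small $r_0$. If $M$ is unbounded on $(0,r_0]$, let $r_n$ maximize it on $[1/n,r_0]$. Otherwise let $r_n\to0$ realize its upper limit. In both cases $\limsup_nM(Rr_n)/M(r_n)\le1$ for all $R\ge1$. Now apply Proposition \ref{compact} to $u(x_0+r_n\cdot)/(r_nM(r_n))$.

(ii) We use the following fact. Let $V\ge0$ be a nonzero continuous $L_j$-subharmonic function of at most linear growth that vanishes on $\{x_2\le0\}$. A barrier in large half-discs shows that $\alpha=\sup_{x_2>0}V/x_2$ is finite. Then every locally uniform limit of $V(R\,\cdot)/R$, $R\to\infty$, equals $\alpha x_2^+$. Otherwise $\alpha x_2-V\ge cR$ on a disc of radius $cR$ in a fixed relative position. Hopf's barrier then gives $\alpha x_2-V\ge c'x_2$ in arbitrarily large half-discs, against the definition of $\alpha$.

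By Hopf's lemma, (i) applies at $x_0$. In suitable coordinates, all components $U_j$, $j\ne i$, of the blow-up vanish on $\{x_2\le0\}$. By Corollary \ref{fbc}(ii), one of them, say $U_j$, is nonzero. Let $U'$ be a limit of $U(R\,\cdot)/R$. Then $U_j'=\alpha x_2^+$, and $U'_l=0$ for $l\ne i,j$. The component $U_i'$ vanishes on $\{x_2\ge0\}$, and it is nonzero by Corollary \ref{fbc}(ii).

A second such limit has the two components $\alpha x_2^+$ and $\alpha'x_2^-$. Applying Corollary \ref{fbc}(i) to each, we see that it is a two-plane solution. It is also a limit of rescalings of $u$ at $x_0$, so $x_0$ is regular.
\end{proof}

We now define the substitute for the Hopf differential. On $\{u_i>0\}$, regard $\xi=\nabla u_i$ as a complex number and set
$$
G=\Psi_i(\xi)^2\,\bar\xi/\xi,
$$
with $G=0$ if $\xi=0$. The two gradients at a point of $\Gamma$ have opposite directions. By (\ref{law}), $G$ therefore extends continuously to $\Gamma$, where it does not vanish. We put $G=0$ on $\Sigma$. Note that $|G|$ is comparable to $|\nabla u|^2$ almost everywhere. Since each $u_i$ is $L_i$-subharmonic, Caccioppoli's inequality gives
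\begin{equation}\label{cacc}
\int_{B_r(x)}|G|\le C\|u\|^2_{B_{2r}(x)}.
\end{equation}

\begin{lem}\label{qr}
(i) The map $G$ is quasiregular in $D\setminus\Sigma$, with universal distortion.

(ii) If $U\in\cG$ and its map $G$ is constant on $\{U\ne0\}$, then $U$ is a two-plane solution.
\end{lem}

\begin{proof}
(i) On $\{u_i>0\}$ we have $\det D^2u_i\le-c|D^2u_i|^2$, so $\bar\xi$ is quasiregular. We obtain $G$ from it by composing with a sense-preserving bi-Lipschitz radial map and then squaring. Near $\Gamma$, the map $G$ is continuous and $|DG|\le C\,\mathrm{dist}(\cdot,\Gamma)^{-1/4}$. Hence $G\in W^{1,2}_{\rm loc}(D\setminus\Sigma)$.

(ii) On each nodal domain the positive component is affine, so that domain is a half-plane. Its boundary points are regular by Lemma \ref{blow}(ii). Hence the opposite half-plane is a nodal domain too, and (\ref{law}) holds.
\end{proof}

\begin{lem}\label{isolated}
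Let $x_0$ be an isolated point of $\Sigma$. Then $G(x)\to0$ as $x\to x_0$. Near $x_0$, the set $\Gamma$ consists of finitely many arcs ending at $x_0$, and there are at least three of them.
\end{lem}

\begin{proof}
Take $x_0=0$. By (\ref{cacc}) and Appendix A3, $|G|\le C|x|^{-2}$. Write $G=H\circ\zeta$ as in Appendix A3, with $\zeta(0)=0$. Then $H$ has at most a pole at $0$. It is not identically zero, since otherwise $u$ would vanish near $0$ and $0$ would not be isolated in $\Sigma$. Let $q\in\mathbb Z$ be its order at $0$.

In a small punctured disc $G\ne0$, and the tangents to the level curves of $|u|$ form a continuous line field of index $-q/2$. Its trajectories are exactly the level curves. There is no Jordan curve in $Z$ near $0$, since $u$ would vanish inside it. There is no closed curve in $\{u_i=t\}$, $t>0$, either. Inside it the other components would vanish, so $u_i$ would be positive by Corollary \ref{fbc}(ii), and hence constant.

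It follows that each component of $\Gamma$ that comes close to $0$ crosses a fixed compact annulus, so there are finitely many. Near $0$, therefore, $\Gamma$ consists of $n<\infty$ arcs ending at $0$. Corollary \ref{fbc}(ii) excludes $n=0$. The case $n=1$ is excluded because the two sides of an arc carry different components. These $n$ arcs are the only trajectories tending to $0$. By Appendix A4 the index is $1-n/2$, so that
$$
q=n-2\ge0.
$$

Suppose that $q=0$. Then $G$ has a nonzero limit at $0$. So $u$ is Lipschitz near $0$, and for some unit $\nu$ we have $|\partial_\nu u_i|\ge c$ on $\{u_i>0\}$, for all $i$. Starting from a point of $B_{r/2}\setminus Z$ and moving in the direction $\pm\nu$ in which $|u|$ increases, we get $M(0,r)\ge c/2$. A blow-up at $0$ satisfies the hypothesis of Lemma \ref{qr}(ii). Thus $0$ is regular, a contradiction. Hence $q\ge1$ and $n\ge3$.
\end{proof}

\begin{lem}\label{discrete}
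Let $D$ be connected and let $u\in\cS(D)$ be nonzero. Assume that every blow-up of $u$ is a two-plane solution, and that
\begin{equation}\label{lip}
\|\nabla u\|_{L^\infty(B_{r/2}(x))}\le CM(x,r)\qquad\text{whenever }B_r(x)\Subset D.
\end{equation}
Then $\Sigma$ is discrete in $D$. Both assumptions hold if $u$ has at most two nonzero components.
\end{lem}

\begin{proof}
At $x_0\in\Sigma$, Lemma \ref{blow}(i) and the first assumption give $\liminf_{r\to0}M(x_0,r)=0$. By (\ref{lip}), $G$ is continuous at $x_0$. So $G$ is continuous in $D$ and quasiregular off its zeros. By Appendix A3, its zeros are isolated unless $G\equiv0$. In the latter case $u$ is constant and $\Sigma$ is empty.

If only $u_i$ and $u_j$ are nonzero, then $u_i-u_j$ satisfies the hypotheses of Appendix A1(a), by Proposition \ref{compact} and Corollary \ref{fbc}. This gives (\ref{lip}). It applies also to a blow-up, which is therefore globally Lipschitz. Both components of the blow-up are nonzero by Corollary \ref{fbc}(ii), so it is a two-plane solution.
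\end{proof}

We can now prove the main result of this section.

\begin{thm}\label{liouville}
Every $U\in\cG$ is a two-plane solution.
\end{thm}

\begin{proof}
The main point is to show that $\Sigma$ is finite.

\step1 {\it The nodal domains.} For $t\ge0$, the components of $\{U_i>t\}$ are unbounded by the maximum principle, and there are at most two of them by Appendix A2(b). So there are finitely many nodal domains. Each is simply connected: inside a Jordan curve in $\{U_i>0\}$ the other components vanish, and Corollary \ref{fbc}(ii) applies.

Let $\omega\subset\{U_i>0\}$ be a nodal domain. Choose $\phi_\omega$ from the unit disc $\D$ onto $\omega$ such that $A_i^{-1/2}\phi_\omega$ is conformal. Then $h=U_i\circ\phi_\omega$ is positive and harmonic. Its radial limits vanish almost everywhere, because those of $\phi_\omega$ are finite and lie in $Z$. So its Herglotz measure is singular, and $h\to\infty$ along almost every radius for that measure.

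If the support of this measure had three points, we could find three radii on which $h$ is unbounded, separated by three on which it is bounded. Then $\{U_i>t\}$ would have three components for large $t$. Hence the measure consists of one or two atoms. Thus $h=\mathrm{Re}\,F_\omega$, where $F_\omega$ is rational with simple poles at the atoms. At the other points of $\partial\D$ we have $h=0$, and $F_\omega'\ne0$ by Hopf's lemma.

\step2 {\it Regular boundary points are dense.} Near a point of $\Gamma\cap\partial\omega$, the domain $\omega$ is exactly one side of a $C^{1,3/4}$ arc. So $\phi_\omega^{-1}$ extends to a $C^1$ diffeomorphism of $\Gamma\cap\partial\omega$ onto an open set $I_\omega\subset\partial\D$.

Let $\phi_\omega$ have a finite radial limit at $\zeta_0$. Join $\phi_\omega(r\zeta_0)$ by a segment to a nearest point of $\partial\omega$. That point is regular by Lemma \ref{blow}(ii). As $r\to1$ the length of the segment tends to $0$, and so does the diameter of its preimage (Appendix A2(c)). Hence $\zeta_0\in\overline{I_\omega}$, and $I_\omega$ is dense in $\partial\D$.

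\step3 {\it Two nodal domains share at most one regular arc.} Let $x\ne y$ belong to $\Gamma\cap\partial\omega\cap\partial\omega'$. Take a Jordan curve in $\omega\cup\omega'\cup\{x,y\}$ that crosses $\Gamma$ transversally at $x$ and $y$, and let $O$ be its interior. The other nodal domains are unbounded and miss the curve, so they miss $O$.

By Lemma \ref{discrete}, $\Sigma\cap O$ is discrete. It is finite, since $\Sigma$ is closed and misses $\partial O$. By Lemma \ref{isolated}, $Z\cap\overline O$ is a finite graph in which $x$ and $y$ have degree one and each singular point has degree at least three. It has no cycle, since the inside of a cycle would lie in $\Sigma$. A forest with only two leaves has no vertex of degree three or more. Therefore $Z\cap\overline O$ is a single arc of $\Gamma$ from $x$ to $y$, with $\omega$ and $\omega'$ on its two sides.

Thus $\Gamma\cap\partial\omega\cap\partial\omega'$ is connected, and $I_\omega$ is a finite union of open arcs. By Step 2, $\partial\D\setminus I_\omega$ is finite. We call its points corners. They include the poles of $F_\omega$.

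\step4 {\it Gluing.} Take one copy of $\overline\D$ for each nodal domain, and identify the arcs of the sets $I_\omega$ in pairs through the maps $\phi_{\omega'}^{-1}\circ\phi_\omega$. We obtain a compact surface $S$, in which the corners form a finite set $V$ of vertices. The maps $\phi_\omega$ define a homeomorphism
$$
\phi:S\setminus V\to\R^2\setminus\Sigma.
$$
We claim that $\phi$ extends continuously to $S$, with values in the Riemann sphere.

A vertex corresponds to a finite cycle of corners. At a corner $\zeta_0$ that is not a pole, use the coordinate $F_\omega-F_\omega(\zeta_0)$. It ranges over a neighbourhood of $0$ in the closed right half-plane. At a pole use $F_\omega$, which ranges over a neighbourhood of $\infty$ in that half-plane. Along $\Gamma$, with normal $\nu$ and arc length $s$,
$$
|dF_\omega|=(\det A_i)^{-1/2}a_i(\nu)|\nabla U_i|\,ds.
$$
By (\ref{law}), the values on the two sides are comparable. Hence the gluing maps are bi-Lipschitz in these coordinates. In particular, either all the corners of the cycle are poles or none is.

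By a bi-Lipschitz change of the form $(y_1,y_2)\mapsto(y_1,\psi(y_2))$ in each half-plane, we can make the gluing maps isometric. A punctured neighbourhood of the vertex then becomes a neighbourhood of the tip, or of infinity, in a flat cone. It is conformally a punctured disc. In this coordinate $\phi$ is an embedding which is quasiconformal off finitely many rays, hence quasiconformal. The claim follows from Appendix A3.

Since $\phi(S)$ is compact, the nonempty open set $\R^2\setminus\Sigma$ has finite boundary. The complement of a finite set is connected, so $\Sigma$ is finite.

\step5 {\it Conclusion.} By Lemma \ref{isolated}, $G$ is continuous in $\R^2$, and so it is quasiregular in $\R^2$. By Appendix A3, (\ref{cacc}) and the growth of $U$,
$$
\sup_{B_R}|G|\le CR^{-2}\int_{B_{2R}}|G|\le C,\qquad R\ge1.
$$
Hence $G$ is constant, and Lemma \ref{qr}(ii) completes the proof.
\end{proof}

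\section{Uniform Lipschitz bounds for the system (\ref{sys})}

\begin{thm}\label{main}
Assume (H1)--(H3). There is $C$, depending only on $k$, $p$, the $A_i$ and the $b_{ij}$, such that for all $\beta>0$, $\Lambda\ge0$ and $u\in\cP(B_1;\beta,\Lambda)$,
$$
\sup_{B_{1/2}}|\nabla u|\le C(1+\sqrt\Lambda)\sup_{B_1}|u|.
$$
\end{thm}

\begin{proof}
The proof has two steps.

\step1 We claim that there are $C_0,\Lambda_0>0$ such that $|\nabla u(0)|\le C_0$ whenever
$$
u\in\cP(B_1;\beta,\Lambda_0),\qquad M(0,1)=1,\qquad M(0,r)\ge1/2\ \text{ for all }r\le1.
$$
Otherwise there are such maps $u^n\in\cP(B_1;\beta_n,1/n)$ with $|\nabla u^n(0)|\to\infty$. Interior estimates force $\beta_n\to\infty$. By Proposition \ref{compact}, a subsequence converges to some $u\in\cS(B_1)$. We have $u(0)=0$, since the convergence is $C^1$ outside $Z$.

The limit also satisfies $M(0,r)\ge1/2$. By Lemma \ref{blow}(i) and Theorem \ref{liouville}, one of its rescalings at $0$ is within $\bar\eps/2$, on $B_1$, of a two-plane solution with slope $1$ that vanishes at $0$. For large $n$, Proposition \ref{flat}(i) applies to the same fixed rescaling of $u^n$. So $|\nabla u^n(0)|$ is bounded, a contradiction.

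\step2 Let $x_0\in B_{1/2}$, and put
$$
r_0=\min\big(1/2,\sqrt{\Lambda_0/\Lambda}\big),\qquad m=\inf_{0<r\le r_0}M(x_0,r).
$$
If $m=0$, then $u(x_0)=0$, and $\nabla u(x_0)=0$ because the components are nonnegative and $C^1$. Otherwise choose $r\le r_0$ with $M(x_0,r)<2m$. Step 1 applies to $u(x_0+r\,\cdot)/(rM(x_0,r))$ and gives
$$
|\nabla u(x_0)|\le2C_0m\le\frac{2C_0}{r_0}\|u\|_{B_1}.\qedhere
$$
\end{proof}

Our second result describes the limit.

\begin{thm}\label{main2}
Let $D$ be connected and let $u\in\cS(D)$ be nonzero. Then $u$ is locally Lipschitz, and its zero set is the union of a $C^{1,3/4}$ one-dimensional manifold $\Gamma$ and a discrete set $\Sigma$. In particular, the zero set has measure zero.

(i) Each arc of $\Gamma$ separates two different components $u_i$ and $u_j$. Along it, with $\nu$ the unit normal,
$$
(A_i\nu\cdot\nu)|\nabla u_i|^p=(A_j\nu\cdot\nu)|\nabla u_j|^p>0.
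$$

(ii) At each point of $\Sigma$, finitely many arcs end, at least three, and $\nabla u$ tends to zero.
\end{thm}

\begin{proof}
Passing to the limit in Theorem \ref{main} gives (\ref{lip}). By Theorem \ref{liouville} and Lemma \ref{discrete}, $\Sigma$ is discrete. It remains to apply Proposition \ref{flat}(ii) and Lemma \ref{isolated}.
\end{proof}

\section{Appendix}

{\bf A1.} {\it Two regularity theorems.}

(a) (Caffarelli, De Silva and Savin \cite{CDS}, for a homogeneous transmission law.) Let $g$ be smooth and positive on the unit circle. Let $v$ be continuous in a planar domain, $L_i$-harmonic in $\{v>0\}$ and $L_j$-harmonic in the interior of $\{v\le0\}$. Assume that $v_\nu^+=g(\nu)v_\nu^-$ in the following viscosity sense. If $v(x_0)=0$, $|\nu|=1$, $a,b\ge0$ and
$$
v(x_0+x)\ge a(x\cdot\nu)^+-b(x\cdot\nu)^-+o(|x|),
$$
then $a\le g(\nu)b$; and the same holds with both inequalities reversed. Then
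$$
\|\nabla v\|_{L^\infty(B_{1/2})}\le C\|v\|_{B_1}
$$
whenever the domain contains $B_1$. A globally Lipschitz solution in $\R^2$ that changes sign equals $a(x\cdot\nu-s)^+-b(x\cdot\nu-s)^-$, with $a=g(\nu)b$. We use this with $g=\Psi_j/\Psi_i$.

(b) (Li and Zhang \cite{LZ}, for the Laplacian.) Let $W$ be harmonic in an upper half-disc and continuous up to its flat side. Suppose that $e\cdot\nabla W=g$ on that side in the viscosity sense, where $e$ is a constant vector with positive second coordinate and $g$ is smooth. Then $W$ is $C^2$ on smaller closed half-discs. Its norm there is controlled in terms of $e$, $\sup|W|$ and $\|g\|_{C^2}$.

\medskip\noindent{\bf A2.} {\it Planar potential theory} (\cite{Hay,Pom}). Statements (a) and (b) pass to each $L_i$ by a linear change of variables.

(a) (Beurling.) Let $0\le V\le K$ be subharmonic in $B_\rho(y)$, with $V\le h$ on a curve from $y$ to $\partial B_\rho(y)$. Then $V(x)\le h+CK(|x-y|/\rho)^{1/2}$.

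(b) (Denjoy--Carleman--Ahlfors.) If $V$ is continuous and subharmonic in $\R^2$ and $V\le C(1+|x|)$, then each set $\{V>t\}$ has at most two components.

(c) A univalent map $\phi$ on $\D$ has finite radial limits almost everywhere. If $\gamma_n\subset\D$ are curves and $\mathrm{diam}\,\phi(\gamma_n)\to0$, then $\mathrm{diam}\,\gamma_n\to0$ (Koebe). The inverse of $\phi$ extends as a $C^1$ diffeomorphism to every free one-sided $C^{1,\alpha}$ boundary arc (Kellogg--Warschawski).

\medskip\noindent{\bf A3.} {\it Quasiregular maps} (\cite{AIM}). A continuous map $G\in W^{1,2}_{\rm loc}(O;\mathbb C)$ is quasiregular if $|DG|^2\le K\det DG$ almost everywhere, for some $K$. It then factors as $G=H\circ\zeta$, where $H$ is holomorphic on $\zeta(O)$ and $\zeta$ is a quasiconformal homeomorphism of the plane. Both $\zeta$ and $\zeta^{-1}$ are locally H\"older continuous.

Consequently, the zeros of $G$ in a connected domain are isolated unless $G\equiv0$, and a bounded entire $G$ is constant. By Rad\'o's theorem, a continuous map that is quasiregular off its zeros is quasiregular. The components of $G$ solve a uniformly elliptic equation in divergence form, so that
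$$
\sup_{B_r(x)}|G|\le C(K)\,r^{-2}\int_{B_{2r}(x)}|G|\qquad\text{if }B_{2r}(x)\subset O.
$$
Finally, a quasiconformal embedding of a punctured disc into the sphere extends continuously to the puncture.

\medskip\noindent{\bf A4.} {\it Bendixson's index formula} (\cite{Har}, Chapter VII). Consider a continuous, uniquely integrable line field in a punctured disc. Suppose that exactly $n$ half-trajectories tend to the puncture, with $1\le n<\infty$. Then all the sectors are hyperbolic, and the index is $1-n/2$. The formula is usually stated for vector fields. The case of line fields follows by passing to the double cover.

\end{document}
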